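\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cm}{\mathbb{C}}
\newcommand{\Bl}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Car}{\mathcal{C}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}

\title[Uniform asymptotics for localization operators]{Uniform asymptotics for eigenvalues of localization operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
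\sloppy

\begin{abstract}
Let $A,B\subset\R^d$ be bounded sets of positive measure whose boundaries have finite upper Minkowski content. We prove a two-term asymptotic formula for the number of eigenvalues of $P_{cA}\F^{-1}P_B\F P_{cA}$ exceeding $\eps$ which is uniform in the whole range $|\log\frac{1-\eps}{\eps}|=o(c)$. This turns the upper bounds for the plunge region due to Kulikov--Dam Larsen and Azimifard--Hughes--Israel--Mayeli into an asymptotic equality with an explicit constant, without any additional assumption on the sets. We also find the leading asymptotics for super-exponentially small $\eps$, and show that the uniform formula fails for general sets of finite perimeter.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Localization operators and the plunge region}
Let $\F f(\xi)=\int_{\R^d}f(x)e^{-2\pi ix\cdot\xi}dx$. Given a measurable set $A\subset\R^d$, we write $P_A$ for multiplication by $1_A$ and put $Q_A=\F^{-1}P_A\F$. The localization operator of a pair $A,B$ is
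\[
S_{A,B}=P_AQ_BP_A.
\]
If both sets are bounded and have positive measure, this operator has trace $|A||B|$. Since compactly supported functions have entire Fourier transforms, its eigenvalues on $L^2(A)$ satisfy $1>\lambda_1(A,B)\ge\lambda_2(A,B)\ge\ldots>0$. We use the counting functions of \cite{KDL}: $N_\eps(A,B)=|\{n:\lambda_n(A,B)>\eps\}|$ and, for $\eps<\frac12$,
\[
\Lambda^+_\eps=N_{1/2}-N_{1-\eps},\qquad \Lambda^-_\eps=N_\eps-N_{1/2},\qquad \Lambda_\eps=\Lambda_\eps^++\Lambda_\eps^-.
\]
Thus $\Lambda_\eps$ is the size of the plunge region. We are interested in these quantities for the pair $(cA,B)$, where $c$ is large and $A,B$ are fixed sets of the following class.

\begin{definition}
A bounded set $A\subset\R^d$ of positive measure is \emph{admissible} if its boundary has finite upper Minkowski content, that is, $|\{x:\dist(x,\partial A)<r\}|=O(r)$ as $r\to0$.
\end{definition}

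Bounded Lipschitz domains are admissible. An admissible set has non-empty interior and finite perimeter (see \cite[Section 1.5]{KDL}), so it has a reduced boundary $\partial^*A\subset\partial A$ with inner unit normal $\nu_A$. We put
\[
I(A,B)=\frac1{4\pi^2}\int_{\partial^*A}\int_{\partial^*B}|\nu_A(x)\cdot\nu_B(\xi)|\,d\Hd(\xi)\,d\Hd(x).
\]
This number is always positive. For two intervals it equals $\pi^{-2}$.

The known results are of two kinds. For \emph{fixed} $\eps$ we have
\begin{equation}\label{fixed}
N_\eps(cA,B)=c^d|A||B|+I(A,B)c^{d-1}\log\tfrac{1-\eps}{\eps}\log c+o(c^{d-1}\log c).
\end{equation}
This is due to Landau and Widom \cite{LW} for $d=1$, to Sobolev \cite{So1} for smooth domains, and to Fournais, Dam Larsen, Seiringer and Solovej \cite{FLSS} for sets of finite perimeter. For \emph{varying} $\eps$ we have the upper bound
\begin{equation}\label{upper}
\Lambda_\eps(cA,B)\lesssim c^{d-1}\log(\tfrac1\eps)\log\left(\frac{\alpha c}{\log(\frac1\eps)}\right),\qquad \alpha^{-c}<\eps<\tfrac12,
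\end{equation}
with a constant $\alpha\ge4$. Kulikov and Dam Larsen \cite{KDL} proved it when one set is admissible and the other is a finite disjoint union of parallelepipeds. For two admissible sets they obtained it with the last logarithm squared, and the square was recently removed by Azimifard, Hughes, Israel and Mayeli \cite{AHIM}.

More is known for intervals and boxes. For two boxes, \cite{KDL} contains a matching lower bound when $\eps<c^{-\alpha}$. For two intervals, Kulikov \cite{Ku} found the order of $\log(1-\lambda_n)$ before the plunge region, Bonami and Karoui \cite{BK} computed $\log\lambda_n$ after it up to $O(\log n)$, and Azimifard \cite{Az2} derived asymptotic formulas for a range of moving thresholds from the sine-kernel determinant. For general sets we know of no uniform asymptotic formula or matching lower bound, even when $A$ and $B$ are discs.

\subsection{Uniform two-term asymptotics}
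Our main result is an asymptotic formula for all admissible sets and all thresholds which are not exponentially close to $0$ or $1$.

\begin{theorem}\label{main}
Let $A,B\subset\R^d$, $d\ge1$, be admissible. For $0<\eps<1$ put $t=\log\frac{1-\eps}{\eps}$ and $\tau=\max(1,|t|)$. Then
\begin{equation}\label{main formula}
N_\eps(cA,B)=c^d|A||B|+I(A,B)\,c^{d-1}\,t\log\frac c\tau+o\left(c^{d-1}\tau\log\frac c\tau\right)
\end{equation}
as $c/\tau\to\infty$, uniformly in $\eps$.
\end{theorem}

In particular, we get the sharp constant in \eqref{upper}, and a matching lower bound for each half of the plunge region.

\begin{corollary}\label{plunge}
Let $A,B$ be admissible and fix $0<\eps_0<\frac12$. If $\eps\le\eps_0$ and $c/\log\frac1\eps\to\infty$, then
\begin{equation}\label{plunge asymp}
\Lambda^\pm_\eps(cA,B)=(I(A,B)+o(1))\,c^{d-1}\log(\tfrac{1-\eps}{\eps})\log\left(\frac{c}{\log(\frac1\eps)}\right).
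\end{equation}
Moreover, for every fixed $\alpha\ge4$, all large enough $c$ and all $\alpha^{-c}<\eps\le\eps_0$ we have
\begin{equation}\label{two sided}
\Lambda^\pm_\eps(cA,B)\asymp c^{d-1}\log(\tfrac1\eps)\log\left(\frac{\alpha c}{\log(\frac1\eps)}\right).
\end{equation}
\end{corollary}

The theorem can also be stated for individual eigenvalues. Throughout the paper we write
\[
\lambda_n=\lambda_n(cA,B),\qquad t_n=\log\frac{1-\lambda_n}{\lambda_n}.
\]

\begin{corollary}\label{individual}
Let $A,B$ be admissible and $n=c^d|A||B|+m$, where $c\to\infty$ and $c^{d-1}\log c\le|m|=o(c^d)$. Then
\[
t_n=(1+o(1))\frac{m}{I(A,B)\,c^{d-1}\log(c^d/|m|)}.
\]
\end{corollary}

Since \eqref{fixed} needs only finite perimeter, one may ask whether the same is true of Theorem \ref{main}. It is not, already for polynomially small $\eps$.

\begin{proposition}\label{counterexample}
Let $d\ge2$ and $B=[-\frac12,\frac12]^d$. There is a bounded open set $A$ of finite perimeter with $|A|\le\frac12$ such that $N_\eps(cA,B)\ge c^d$ for $c=2^j$, $\eps=c^{-2d-1}$ and all large $j$.
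\end{proposition}

\subsection{Very small eigenvalues}
For $\eps\le\alpha^{-c}$ the order of $\Lambda_\eps^-$ was determined in \cite{KDL}. An elementary argument gives the sharp constant at this end of the spectrum too, and it does not depend on the sets.

\begin{theorem}\label{tiny}
Let $A,B\subset\R^d$ be bounded measurable sets with non-empty interiors. If $c\ge1$ and $\frac1c\log\frac1\eps\to\infty$, then
\[
N_\eps(cA,B)\sim\Lambda^-_\eps(cA,B)\sim\frac1{d!}\left(\frac{\log(\frac1\eps)}{2\log\left(\frac1c\log(\frac1\eps)\right)}\right)^d.
\]
\end{theorem}

\begin{remark}
Between Theorems \ref{main} and \ref{tiny} there remains the window $\log\frac1\eps\asymp c$, where the boundary term is as large as the volume term. There we only obtain $\Lambda^\pm_\eps\asymp c^d$. We also make no claim about the rate of convergence in \eqref{main formula}.
\end{remark}

\subsection{Proof strategy}
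We will deduce Theorem \ref{main} by a Tauberian argument from two trace formulas in which the exponent $p\asymp1/\tau$ may tend to $0$.

\begin{proposition}\label{traces}
Let $A,B$ be admissible, fix an integer $k\ge1$, and put $\beta(p)=\int_\R(2\cosh\frac t2)^{-2p}dt$. If $0<p\le\frac12$ and $cp\to\infty$, then, uniformly in $p$,
\begin{align}
\sum_n\big(\lambda_n(1-\lambda_n)\big)^p&=(I(A,B)+o(1))\beta(p)c^{d-1}\log(cp),\label{even}\\
\sum_n\big(\lambda_n^k(1-\lambda_n)\big)^p&=\sum_n\big(\lambda_n(1-\lambda_n)^k\big)^p+o\big(p^{-1}c^{d-1}\log(cp)\big).\label{odd}
\end{align}
\end{proposition}

Note that $\beta(p)\asymp1/p$. The first formula determines the distribution of $|t_n|$, and the second shows that the $t_n$ are asymptotically symmetric about $0$.

Schatten quasi-norms with such small exponents underlie the upper bounds in \cite{MRS,KDL,AHIM}. In \cite{AHIM} each dyadic distance to $\partial A$ between $1/(cp)$ and $1$ contributes $O(c^{d-1}/p)$, and the contributions are added by subadditivity. This loses a constant factor at every scale and gives no lower bound.

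Instead, we regard the trace as the total mass of a measure on $A$, the local trace. By the Birman--Koplienko--Solomyak inequality, it changes little in total variation when the operator changes little in the $p$-Schatten quasi-norm. (For fixed exponents, inequalities of this type were applied to Wiener--Hopf operators by Sobolev \cite{So2}.) We use this to compare $A$ with its tangent half-spaces on a layer $r/L\le\dist(x,\partial A)<r$. The key point is that for small $r$ the error on the whole layer is $O(c^{d-1}/p)$ \emph{independently of $L$}, while the layer contains about $\log L$ dyadic scales. So the upper bounds are only needed for error terms, where constants do not matter.

For a half-space the problem splits into one-dimensional ones, as in \cite{Wi}, and these reduce to a convolution operator with a $1/\cosh$ kernel, as in \cite{LW}. Formula \eqref{odd} needs no computation: it holds because a half-space is symmetric to its complement.

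\subsection{Area laws}
The same argument gives an enhanced area law for test functions which vary with $c$.

\begin{theorem}\label{area}
Let $A,B$ be admissible and let $\phi:\R\to\Cm$ be continuous almost everywhere, with $|\phi(u)|\le Ce^{-\theta|u|}$ for some $C,\theta>0$. If $\tau\ge1$ and $c/\tau\to\infty$, then
\[
\sum_n\phi\left(\frac{t_n}\tau\right)=\left(I(A,B)\int_\R\phi(u)\,du+o(1)\right)c^{d-1}\tau\log\frac c\tau.
\]
\end{theorem}

For example, it extends the formula of Leschke, Sobolev and Spitzer \cite{LSS} for R\'enyi entropies to indices tending to zero.

\begin{corollary}\label{renyi}
Let $A,B$ be admissible and $f_p(\lambda)=\frac1{1-p}\log(\lambda^p+(1-\lambda)^p)$. If $0<p\le\frac12$ and $cp\to\infty$, then
\[
\Tr f_p(S_{cA,B})\sim\frac{\pi^2}6\left(1+\frac1p\right)I(A,B)c^{d-1}\log(cp).
\]
\end{corollary}

\section{Previous results and quasi-norm estimates}
This section fixes the notation and gathers the tools that we need. We write $\Bl(z,r)$ for open balls and put
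\[
[U]_r=\{x:\dist(x,U)<r\},\qquad \M_r(U)=r^{-1}|[U]_r|.
\]
An admissible set satisfies $|[\partial A]_r|\lesssim r+r^d$ for all $r>0$.

\subsection{Sets of finite perimeter}
Let $A$ be a bounded set of finite perimeter and let $\sigma$ be the restriction of $\Hd$ to $\partial^*A$. We use three standard facts, see \cite[Chapter 3]{AFP}.
\begin{itemize}
\item[(P1)] (De Giorgi's blow-up theorem.) For $z\in\partial^*A$ and $r\to0$, the sets $(A-z)/r$ converge in $L^1_{\rm loc}$ to $\{x:x\cdot\nu_A(z)>0\}$, and the measures $U\mapsto r^{1-d}\sigma(z+rU)$ converge vaguely to $\Hd$ on $\nu_A(z)^\perp$.
\item[(P2)] (Poincar\'e inequality.) For a ball $\Bl$ of radius $r$, $\min(|\Bl\cap A|,|\Bl\setminus A|)\le C_d\,r\,\sigma(\Bl)$.
\item[(P3)] (Slicing.) Let $\nu$ be a unit vector. For almost every $\eta\in\nu^\perp$ the slice $A(\nu,\eta)=\{u\in\R:\eta+u\nu\in A\}$ is, up to a null set, a finite union of non-degenerate intervals with disjoint closures. If $n_A(\nu,\eta)$ is the number of their endpoints, then
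\[
\int_{\nu^\perp}n_A(\nu,\eta)\,d\eta=\int|\nu\cdot\nu_A|\,d\sigma.
\]
\end{itemize}
For $d=1$ the space $\nu^\perp$ is a point of unit mass. Applied to $B$, (P3) shows that $I(A,B)>0$.

\subsection{Schatten quasi-norms}
Let $\|T\|_p^p=\Tr(T^*T)^{p/2}\in[0,\infty]$. This quantity is the same for $T$ and $T^*$, and it does not increase when $T$ is multiplied by a contraction. For $0<p\le1$ it is subadditive \cite[Theorem 11.5.9]{BS}:
\[
\Big\|\sum_jT_j\Big\|_p^p\le\sum_j\|T_j\|_p^p.
\]
We use these properties without further mention. We also need the following result of Birman, Koplienko and Solomyak \cite{BKS}.

\begin{theorem}\label{BKS}
If $X,Y$ are bounded non-negative operators on a Hilbert space and $0<p<1$, then $\|X^p-Y^p\|_1\le\|X-Y\|_p^p$.
\end{theorem}

From now until the end of Section \ref{sec 1d}, the sets $A,B$ are admissible, $0<p\le\frac12$, and
\[
Q=Q_{cB},\qquad h=\frac1{cp},\qquad \omega=\frac{c^{d-1}}p.
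\]
By dilation, the $\lambda_n$ are the eigenvalues of $P_AQP_A$. Implied constants may depend on $d,A,B$ and on the integer $k$ from Proposition \ref{traces}, but never on $c$ or $p$.

The next lemma is essentially \cite[Lemma 2.3 and Proposition 3.3]{AHIM}, and for boxes it goes back to \cite{KDL}. We recall the proof from \cite{AHIM} in our notation.

\begin{lemma}\label{basic}
For measurable $U,V\subset\R^d$ we have
\begin{align}
\|QP_U\|_p^p&\lesssim\omega\M_h(U),\label{thin}\\
\|P_VQP_U\|_p^p&\lesssim\omega\M_r(U)\quad\text{if }\dist(U,V)\ge r\ge h.\label{separated}
\end{align}
\end{lemma}
\begin{proof}
If $q,q'$ are axis-parallel cubes with sides $a,b$ and $ab\le2/p$, then
\begin{equation}\label{cubes}
\|P_{q'}\F P_q\|_p^p\lesssim p^{-d}.
\end{equation}
Indeed, by translating and taking tensor products we may assume that $d=1$ and both intervals are centred at $0$. The $m$-th term of the Taylor series of $e^{-2\pi ix\xi}$ gives a rank one operator of norm at most $\sqrt{ab}\,(\pi ab/2)^m/m!\le\sqrt{2/p}\,e^{2\pi/p}2^{-m}$. The $p$-th powers of these numbers sum to $O(1/p)$.

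The set $U$ meets $O(r^{1-d}\M_r(U))$ cells of a grid of cubes of diameter $r/2$. So it suffices to prove the bound $O(\omega r^{d-1})$ when $U$ lies in one such cube, with $r=h$ in the case of \eqref{thin}. Since $\omega h^{d-1}=p^{-d}$ and $cB$ is covered by $O(1)$ cubes of side $c$, \eqref{thin} follows from \eqref{cubes}.

For \eqref{separated}, fix a Schwartz function $\psi\ge0$ with $\psi(0)>0$ and $\F^{-1}\psi$ supported in $\Bl(0,1)$. Let $N=\lceil1/p\rceil$ and $s=N/r\le2c$, and let $\Psi$ be the probability density proportional to $\psi(\xi/s)^N$. Then $\F^{-1}\Psi$ is supported in $\Bl(0,r)$, so
\[
P_VQP_U=P_V\F^{-1}g\F P_U,\qquad g=1_{cB}-1_{cB}*\Psi.
\]
We have $\int\psi^N\ge C^{-N}$ and $\int_{|\xi|\ge j}\psi^N\le(Cj^{-d-2})^N$ for $j\ge1$. As $|g|\le1$ and $Np\ge1$, it follows that $|g(\xi)|^p\lesssim(1+j)^{-d-2}$ if $\dist(\xi,c\,\partial B)\ge js$, $j\ge0$. In a grid of cubes of side $s$, the number of cells whose distance to $c\,\partial B$ lies in $[js,(j+1)s)$ is $O((c/s)^{d-1}(1+j)^d)$. Summing \eqref{cubes} over all cells, we get $\|g\F P_U\|_p^p\lesssim p^{-d}(c/s)^{d-1}\le\omega r^{d-1}$.
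\end{proof}

We need \eqref{separated} for longer products. By a \emph{word} we mean a product, in any order, of at most $k+1$ copies of $Q$ and finitely many projections $P_D$ onto arbitrary measurable sets.

\begin{lemma}\label{words}
If $W$ is a word and $\dist(U,V)\ge r\ge h$, then
\[
\|P_VWP_U\|_p^p\lesssim\omega\min(\M_r(U),\M_r(V)).
\]
\end{lemma}
\begin{proof}
By taking adjoints, it is enough to prove the bound with $\M_r(U)$. We use induction on the number of factors $Q$. If there are none, the operator is zero. Otherwise, after shrinking $U$, we may assume that $W=W'Q$. For $r<2h$ we apply \eqref{thin}. For $r\ge2h$ we put $U'=[U]_{r/2}$ and write
\[
\|P_VW'QP_U\|_p^p\le\|P_VW'P_{U'}\|_p^p+\|P_{(U')^c}QP_U\|_p^p.
\]
Since $\M_{r/2}(U)\le\M_{r/2}(U')=2\M_r(U)$, the induction hypothesis and \eqref{separated} finish the proof.
\end{proof}

\section{Local traces}
In this section we introduce local traces and compare them for two nearby sets. For a measurable $D\subset\R^d$ put $S_D=P_DQP_D$ and
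\[
X_D=S_D^k(1-S_D)=P_D(QP_D)^{k-1}QP_{D^c}QP_D.
\]
This is a non-negative operator and a word. The \emph{local trace} is
\[
\mu_D(U)=\Tr(P_UX_D^pP_U)=\int_U\sum_i|X_D^{p/2}e_i(x)|^2dx,
\]
where $(e_i)$ is any orthonormal basis. It is a measure concentrated on $D$, with total mass $\Tr X_D^p$. We also put
\[
\delta_D(x)=\dist(x,D^c),\qquad D[\rho,r)=\{x:\rho\le\delta_D(x)<r\}.
\]

For a unit vector $e$ we have $\langle X_D^pe,e\rangle\le\langle X_De,e\rangle^p$. Applying this to an eigenbasis of $P_UX_DP_U$, we get
\begin{equation}\label{jensen}
\mu_D(U)\le\|X_DP_U\|_p^p\le\|P_{D^c}QP_U\|_p^p,\qquad U\subset D
\end{equation}
(if $X_DP_U$ is not compact, there is nothing to prove). Hence, by \eqref{separated},
\begin{equation}\label{deep}
\mu_D(U)\le\|X_DP_U\|_p^p\lesssim\omega\M_\rho(U)\quad\text{if }\delta_D\ge\rho\ge h\text{ on }U.
\end{equation}

\begin{lemma}\label{abstract}
For any measurable sets $D,H,\Omega$ we have
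\[
\|P_\Omega(X_D^p-X_H^p)P_\Omega\|_1\le3\|(X_D-X_H)P_\Omega\|_p^p+4\|P_{\Omega^c}X_HP_\Omega\|_p^p.
\]
\end{lemma}
\begin{proof}
For $X\ge0$, Theorem \ref{BKS} with $Y=P_\Omega XP_\Omega+P_{\Omega^c}XP_{\Omega^c}$ gives
\[
\|P_\Omega X^pP_\Omega-(P_\Omega XP_\Omega)^p\|_1\le2\|P_{\Omega^c}XP_\Omega\|_p^p.
\]
We use this for $X_D$ and $X_H$, and apply Theorem \ref{BKS} once more to $P_\Omega X_DP_\Omega$ and $P_\Omega X_HP_\Omega$. It remains to note that $\|P_{\Omega^c}X_DP_\Omega\|_p^p\le\|P_{\Omega^c}X_HP_\Omega\|_p^p+\|(X_D-X_H)P_\Omega\|_p^p$.
\end{proof}

In the rest of the section $H$ is an open half-space, $z\in\partial H$ and $h\le\rho\le r$. We choose orthonormal coordinates in which $z=0$ and $H=\{x_d>0\}$, and put
\[
Z=(-5r,5r)^d,\qquad R=Z\cap\{x_d\ge\rho\},\qquad R_0=Z\cap\{0<x_d<\rho\}.
\]
It is essential that the constants in the next two lemmas do not depend on $r/\rho$.

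\begin{lemma}\label{cut}
We have $\|P_{R^c}X_HP_R\|_p^p\lesssim\omega r^{d-1}$.
\end{lemma}
\begin{proof}
Since $H\setminus R\subset R_0\cup Z^c$, it suffices to estimate $P_{R_0}X_HP_R$ and $P_{Z^c}X_HP_R$. Let $R_1=R\cap\{x_d<2\rho\}$. Both $\M_\rho(R_0)$ and $\M_\rho(R_1)$ are $O(r^{d-1})$, so \eqref{deep} and Lemma \ref{words} give
\[
\|P_{R_0}X_HP_R\|_p^p\le\|X_HP_{R_1}\|_p^p+\|P_{R_0}X_HP_{R\setminus R_1}\|_p^p\lesssim\omega r^{d-1}.
\]
For the second operator we split $R$ into the sets
\[
U_u=\{x\in R:u\le\max(x_d,\dist(x,Z^c))<2u\},\qquad u=2^j\rho\le5r,\quad j\ge0.
\]
We have $\M_u(U_u)\lesssim ur^{d-2}$. This is clear for $u\ge r$. For $u<r$, every point of $U_u$ is within $2u$ of both $\partial H$ and a face of $Z$ orthogonal to $\partial H$, which gives the bound (for $d=1$ the set is empty). We apply \eqref{deep} to the part of $U_u$ where $x_d\ge u$. The remaining part is at distance at least $u$ from $Z^c$, so Lemma \ref{words} applies to it. Thus $\|P_{Z^c}X_HP_{U_u}\|_p^p\lesssim\omega ur^{d-2}$, and we sum the geometric series.
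\end{proof}

\begin{lemma}\label{local}
Let $D$ be a measurable set and $\kappa=8\sqrt d$. If a measurable function $0\le\chi\le1$ vanishes outside $\Bl(z,5r)$, then
\[
\left|\int_{D[\rho,r)}\chi\,d\mu_D-\int_{H[\rho,r)}\chi\,d\mu_H\right|\lesssim\omega\mathcal E,
\]
where $\mathcal E=r^{d-1}+\rho^{-1}\big|\Bl(z,\kappa r)\cap\big((D\triangle H)\cup[\partial D]_{2\rho}\big)\big|$.
\end{lemma}
\begin{proof}
Put
\[
E=(D\triangle H)\cap\Bl(z,6\sqrt d\,r),\qquad E'=(D\triangle H)\setminus E,\qquad\Omega=R\setminus[E]_\rho.
\]
Then $\dist(\Omega,E)\ge\rho$ and $\dist(\Omega,E')\ge r$. Every point of $[E]_{2\rho}\subset\Bl(z,\kappa r)$ lies in $D\triangle H$ or within $2\rho$ of $\partial D\cup\partial H$. Therefore
\begin{equation}\label{exceptional}
\M_\rho([E]_\rho\cup R_0)\lesssim\mathcal E.
\end{equation}

Replacing the $k+2$ projections in $X_D$ by those of $X_H$ one at a time, we write $X_D-X_H$ as a sum of $k+2$ terms $TP_{D\triangle H}W$, where $T$ is a contraction and $W$ is a word. We split $P_{D\triangle H}=P_E+P_{E'}$ and obtain from Lemma \ref{words}
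\[
\|(X_D-X_H)P_\Omega\|_p^p\lesssim\omega\M_\rho(E)+\omega\M_r(\Omega)\lesssim\omega\mathcal E.
\]
Next, by Lemma \ref{cut}, \eqref{deep} and \eqref{exceptional},
\[
\|P_{\Omega^c}X_HP_\Omega\|_p^p\le\|P_{R^c}X_HP_R\|_p^p+\|X_HP_{R\setminus\Omega}\|_p^p\lesssim\omega\mathcal E.
\]
As $\mu_H(\Omega)<\infty$ by \eqref{deep}, Lemma \ref{abstract} gives $|\int_\Omega\chi\,d\mu_D-\int_\Omega\chi\,d\mu_H|\lesssim\omega\mathcal E$.

It remains to change the domains of integration. Let $F$ be either $D$ or $H$. Since $F^c\subset H^c\cup E\cup E'$, we have $\delta_F\ge\rho$ on $\Omega$. Also, $(Z\cap F)\setminus\Omega\subset[E]_\rho\cup R_0$. Hence the symmetric difference of $\Omega$ and $Z\cap F[\rho,r)$ is covered by the two sets
\[
Z\cap\{\delta_F\ge r\}\qquad\text{and}\qquad([E]_\rho\cup R_0)\cap\{\delta_F\ge\rho\}.
\]
By \eqref{deep} and \eqref{exceptional}, their $\mu_F$-measures are $O(\omega r^{d-1})$ and $O(\omega\mathcal E)$, respectively.
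\end{proof}

\section{Case of a half-space}
In this section we compute the local trace of $H=\{x:(x-z)\cdot\nu>0\}$, $|\nu|=1$. For a bounded measurable $E\subset\R$, let $\gamma_E$ be the local trace $\mu_{(0,\infty)}$ of the one-dimensional problem with $B$ replaced by $E$ and with the same $c,p,k$.

Write $x=z+x'+s\nu$ with $x'\in\nu^\perp$. The Fourier transform in $x'$ turns $Q$ into the direct integral over $\xi'\in\nu^\perp$ of the projections $Q_{cB(\nu,\xi'/c)}$, while $P_H$ acts as $P_{(0,\infty)}$ in each fibre. So $X_H^{p/2}$ is the direct integral of the corresponding one-dimensional operators $Y(\xi')$. If $U\subset\nu^\perp$ has finite measure and $(e_i)$ is an orthonormal basis of $L^2(U)$, then $\sum_i|\hat e_i(\xi')|^2=|U|$. It follows that $\|X_H^{p/2}P_{U\times J}\|_2^2=|U|\int\|Y(\xi')P_J\|_2^2\,d\xi'$ for $J\subset(0,\infty)$. In other words,
\begin{equation}\label{product}
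\mu_H(U\times J)=|U|\,g_\nu(J),\qquad g_\nu(J)=c^{d-1}\int_{\nu^\perp}\gamma_{B(\nu,\eta)}(J)\,d\eta.
\end{equation}

Applying \eqref{deep} to a cube of side $u\ge h$, we get $g_\nu([u,2u))\lesssim\omega$. Hence $d\mu_H=dx'\,dg_\nu(s)$ for $s\ge h$, and
\begin{equation}\label{g bounds}
g_\nu([\rho,r))\lesssim\omega\log\frac{2r}\rho,\qquad\int_{[\rho,r)}s\,dg_\nu(s)\lesssim\omega r,\qquad h\le\rho\le r.
\end{equation}
The antiunitary map $f(x)\mapsto\overline{f(-x)}$ commutes with $Q$ and takes $P_D$ to $P_{-D}$. Therefore
\begin{equation}\label{symmetry}
g_{-\nu}=g_\nu.
\end{equation}
Note also that $P_H$ depends strongly continuously on $\nu$, so $g_\nu([\rho,r))$ is lower semicontinuous, and hence measurable, in $\nu$.

We will need the value of $g_\nu$ only for $k=1$. The following lemma is proved in Section \ref{sec 1d}.

\begin{lemma}\label{one dim}
Let $k=1$ and $h\le\frac12$. Let $E$ be a finite union of bounded non-degenerate intervals with disjoint closures, having $n$ endpoints in total. Then $\gamma_E([h,1))\le Cnp^{-1}\log\frac1h$ with an absolute constant $C$, and
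\[
\gamma_E([h,1))=\frac{n\beta(p)}{4\pi^2}\log\frac1h+O_E\left(\frac1p\right).
\]
\end{lemma}

Take any sequence of pairs $(c,p)$ with $h\to0$. By the lemma, for almost every $\eta$ the quotient $\gamma_{B(\nu,\eta)}([h,1))/(\beta(p)\log\frac1h)$ is $O(n_B(\nu,\eta))$ and tends to $n_B(\nu,\eta)/(4\pi^2)$. We use (P3) and dominated convergence, first in $\eta$ and then in $z$, and obtain for $k=1$
\begin{equation}\label{half-space}
\int g_{\nu_A(z)}([h,1))\,d\sigma(z)=(I(A,B)+o(1))\beta(p)c^{d-1}\log\frac1h,\qquad h\to0.
\end{equation}

\section{General case}
In this section we prove Proposition \ref{traces}. Let $D$ be either $A$ or $A^c$. We begin with a single layer.

\begin{lemma}\label{layer}
For every $L\ge2$ there is $r_0=r_0(A,L)\in(0,1]$ such that, if $\rho\ge h$ and $r=L\rho\le r_0$, then
\[
\left|\mu_D(D[\rho,r))-\int g_{\nu_A(z)}([\rho,r))\,d\sigma(z)\right|\lesssim\omega.
\]
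The implied constant does not depend on $L$.
\end{lemma}
\begin{proof}
Fix a smooth $\chi\ge0$ supported in $\Bl(0,1)$ with $\int\chi=1$, and put $\chi_y(x)=r^{-d}\chi(\frac{x-y}r)$. For $z\in\partial^*A$ let $H_z$ be the tangent half-space of $D$ at $z$; its inner normal is $\pm\nu_A(z)$. Let $G$ be the set of those $z\in\partial^*A$ for which, for all $r\le r_0$ and all $y\in\Bl(z,4r)$,
\begin{equation}\label{good}
|(D\triangle H_z)\cap\Bl(z,\kappa r)|\le\frac{r^d}L,\qquad\left|\int\chi_y\,d\sigma-\int_{\partial H_z}\chi_y\,d\Hd\right|\le\frac1{Lr}.
\end{equation}
This is a Borel set, since by continuity it suffices to check rational $r$ and $(y-z)/r$. By (P1) and the equicontinuity of the translates of $\chi$, the set $G$ increases to $\partial^*A$ as $r_0\to0$. We choose $r_0$ so that $\sigma(G^c)\le1/L$.

Now fix $r=L\rho\le r_0$ and put $\Phi(z)=g_{\nu_A(z)}([\rho,r))$. By \eqref{g bounds} we have $\Phi\lesssim\omega L$. Consider
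\[
u(y)=\int_{D[\rho,r)}\chi_y\,d\mu_D,\qquad v(y)=\int_G\chi_y\Phi\,d\sigma.
\]
Both functions vanish outside $Y=[\partial A]_{2r}$, and
\[
\int u\,dy=\mu_D(D[\rho,r)),\qquad\int v\,dy=\int_G\Phi\,d\sigma=\int\Phi\,d\sigma+O(\omega).
\]
Define
\[
w(y)=\frac1r+\frac{|\Bl(y,(\kappa+4)r)\cap[\partial A]_{2\rho}|}{r^d\rho}+\frac{L\,\sigma(\Bl(y,4r)\setminus G)}{r^d}.
\]
Since $|Y|\lesssim r$, $|[\partial A]_{2\rho}|\lesssim\rho$ and $\sigma(G^c)\le1/L$, Fubini's theorem gives $\int_Yw\,dy\lesssim1$. So it suffices to prove that
\begin{equation}\label{pointwise}
|u(y)-v(y)|\lesssim\omega w(y).
\end{equation}

Assume first that $\Bl(y,4r)$ does not meet $G$, so that $v(y)=0$. By (P2), one of the sets $F\in\{D,D^c\}$ satisfies $|F\cap\Bl(y,4r)|\lesssim r\sigma(\Bl(y,4r)\setminus G)$. Let $E=F\cap\Bl(y,2r)$. Then $[E]_\rho\subset\Bl(y,4r)\cap(F\cup[\partial A]_\rho)$, and thus $\M_\rho(E)\lesssim r^dw(y)$. Put $U=\Bl(y,r)\cap D[\rho,r)$. If $F=D$, then $U\subset E$, and \eqref{deep} gives $\mu_D(U)\lesssim\omega r^dw(y)$. If $F=D^c$, then by \eqref{jensen} and Lemma \ref{words}
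\[
\mu_D(U)\le\|P_EQP_U\|_p^p+\|P_{\Bl(y,2r)^c}QP_U\|_p^p\lesssim\omega\M_\rho(E)+\omega r^{d-1}\lesssim\omega r^dw(y).
\]
Since $u(y)\lesssim r^{-d}\mu_D(U)$, we get \eqref{pointwise} in both cases.

Assume now that $G\cap\Bl(y,4r)$ is non-empty, and let $z$ be any of its points. Lemma \ref{local} and the first inequality in \eqref{good}, together with \eqref{product} and \eqref{symmetry}, give
\[
u(y)=\int_{[\rho,r)}a(s)\,dg_{\nu_A(z)}(s)+O(\omega w(y)),
\]
where $a(s)$ is the integral of $\chi_y$ over the hyperplane obtained by moving $\partial H_z$ a distance $s$ into $H_z$. We have $|a(s)-a(0)|\lesssim s/r^2$, so by \eqref{g bounds} the last integral is $a(0)\Phi(z)+O(\omega/r)$. By the second inequality in \eqref{good},
\[
\left|a(0)-\int_G\chi_y\,d\sigma\right|\lesssim\frac1{Lr}+\frac{\sigma(\Bl(y,r)\setminus G)}{r^d}\le\frac{w(y)}L.
\]
Since $\Phi\lesssim\omega L$, we arrive at
\[
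\left|u(y)-\Phi(z)\int_G\chi_y\,d\sigma\right|\lesssim\omega w(y)\qquad\text{for all }z\in G\cap\Bl(y,4r).
\]
If $\int_G\chi_y\,d\sigma=0$, this is \eqref{pointwise}. Otherwise we obtain \eqref{pointwise} by averaging over $z\in G$ with respect to the probability measure proportional to $\chi_y\,d\sigma$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{traces}]
Fix $L\ge2$ and assume that $h\le r_0$. Let $r_1$ be the largest number of the form $hL^j$, $j\in\Z$, not exceeding $r_0$. Then $r_0/L<r_1\le1$. Summing Lemma \ref{layer} over at most $\log\frac1h/\log L$ layers, we get
\[
\mu_D(D[h,r_1))=\int g_{\nu_A(z)}([h,r_1))\,d\sigma(z)+O\left(\frac{\omega\log\frac1h}{\log L}\right).
\]
The set $D\cap\{\delta_D<h\}$ lies in $[\partial A]_h$, so its $\mu_D$-measure is $O(\omega)$ by \eqref{jensen} and \eqref{thin}. One of the sets $D^c$ and $\{\delta_D\ge r_1\}$ lies in $A$, so \eqref{jensen} and Lemma \ref{words} give $\mu_D(\{\delta_D\ge r_1\})\lesssim\omega\M_{r_1}(A)=O_L(\omega)$. Finally, $g_\nu([r_1,1))=O_L(\omega)$ by \eqref{g bounds}. Since $L$ is arbitrary, we conclude that
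\begin{equation}\label{reduction}
\Tr X_D^p=\int g_{\nu_A(z)}([h,1))\,d\sigma(z)+o\left(\omega\log\frac1h\right),\qquad h\to0.
\end{equation}
For $D=A$ and $k=1$, this and \eqref{half-space} give \eqref{even}.

To prove \eqref{odd}, put $T=P_{A^c}QP_A$. We have
\[
T^*T=S_A(1-S_A),\qquad TT^*=S_{A^c}(1-S_{A^c}),\qquad S_{A^c}T=T(1-S_A).
\]
Hence $X_{A^c}=T(1-S_A)^{k-1}T^*$ has the same non-zero eigenvalues as $(1-S_A)^{k-1}T^*T$, namely $\lambda_n(1-\lambda_n)^k$. So the two sums in \eqref{odd} are $\Tr X_A^p$ and $\Tr X_{A^c}^p$, and their main terms in \eqref{reduction} coincide.
\end{proof}

\section{One-dimensional operators}\label{sec 1d}
In this section we prove Lemma \ref{one dim}. We work in $L^2(0,\infty)$, write $J=[h,1)$ and take complements in $(0,\infty)$. Let $\Car$ be the Carleman operator with kernel $\frac1{2\pi(x+y)}$, and put $\Car_J=P_J\Car P_J$. Cauchy kernels were used in a similar way for the upper bounds in \cite{KDL,Az1}.

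\subsection{The Carleman operator}
Let $\Sigma\subset\Cm$ be a segment of length $a$ whose midpoint $z_0$ satisfies ${\rm Re}\,z_0\ge a$, and let $K_\Sigma:L^2(\Sigma)\to L^2(0,\infty)$ have kernel $\frac1{x+z}$. The $m$-th term of the series $\frac1{x+z}=\sum_{m\ge0}\frac{(z_0-z)^m}{(x+z_0)^{m+1}}$ is a rank one operator of norm at most $2^{-m}$. Therefore
\begin{equation}\label{cauchy}
\|K_\Sigma\|\le2,\qquad\|K_\Sigma\|_p^p\lesssim1/p.
\end{equation}
Taking $\Sigma=[a,2a]$ and shifting both variables by $a$, we get $\|P_{[a,\infty)}\Car P_{(0,a)}\|_p^p\lesssim1/p$. With $a=h$ and $a=1$ this gives
\begin{equation}\label{carleman cut}
\|P_{J^c}\Car P_J\|_p^p\lesssim1/p.
\end{equation}

For any contraction $\Gamma$, the operator $\Gamma'=P_J\Gamma P_J+P_{J^c}\Gamma P_{J^c}$ is also a contraction, so $\|\Gamma^*\Gamma-\Gamma'^*\Gamma'\|_p^p\le2\|\Gamma-\Gamma'\|_p^p$. Theorem \ref{BKS} then shows that
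\begin{equation}\label{truncation}
\Tr(P_J(\Gamma^*\Gamma)^pP_J)=\|P_J\Gamma P_J\|_{2p}^{2p}+O\big(\|P_{J^c}\Gamma P_J\|_p^p+\|P_J\Gamma P_{J^c}\|_p^p\big).
\end{equation}

The unitary map $f\mapsto e^{u/2}f(e^u)$ takes $\Car$ to convolution with $(4\pi\cosh\frac u2)^{-1}$ on $\R$, whose symbol is $(2\cosh(2\pi^2\xi))^{-1}$. It takes $J$ to an interval of length $\log\frac1h$. Hence $\Tr(P_J\Car^{2p}P_J)=\frac{\beta(p)}{4\pi^2}\log\frac1h$, and by \eqref{carleman cut} and \eqref{truncation}
\begin{equation}\label{carleman}
\|\Car_J\|_{2p}^{2p}=\frac{\beta(p)}{4\pi^2}\log\frac1h+O\left(\frac1p\right).
\end{equation}

\subsection{Finite unions of intervals}
Let $b_1<\ldots<b_n$ be the endpoints of $E$, and let $M_j$ be multiplication by $e^{-2\pi icb_jx}$. We have $\F^{-1}1_{cE}(x)=\sum_j(-1)^j\frac{e^{2\pi icb_jx}}{2\pi ix}$. So, after reflecting the negative half-line, $P_{(-\infty,0)}Q_{cE}P_{(0,\infty)}$ becomes the contraction
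\[
\Gamma=i\sum_{j=1}^n(-1)^jM_j\Car M_j,
\]
and $X_{(0,\infty)}=\Gamma^*\Gamma$ because $k=1$. By \eqref{carleman cut} and \eqref{truncation},
\[
\gamma_E(J)=\|T\|_{2p}^{2p}+O(n/p),\qquad T=\sum_jT_j,\quad T_j=(-1)^jM_j\Car_JM_j.
\]
Since $2p\le1$, we have $\|T\|_{2p}^{2p}\le n\|\Car_J\|_{2p}^{2p}$. Together with \eqref{carleman} this proves the upper bound in the lemma.

For the asymptotic formula we show that the $T_j$ are almost orthogonal:
\begin{equation}\label{orthogonal}
\|T_j^*T_l\|_p^p+\|T_jT_l^*\|_p^p=O_E(1/p),\qquad j\ne l.
\end{equation}
Up to unitary factors and adjoints, both operators are equal to $\Car_Je^{2\pi icbx}\Car_J$ with $b=|b_j-b_l|>0$. Its kernel on $J\times J$ is
\[
\frac1{4\pi^2}\int_h^1\frac{e^{2\pi icbz}}{(x+z)(y+z)}\,dz.
\]
By Cauchy's theorem we can replace $[h,1]$ by the two rays $a+i[0,\infty)$, $a\in\{h,1\}$, with opposite orientations. We cut each ray into the segments $\Sigma=a+i[ma,(m+1)a]$, $m\ge0$. The contribution of such a segment is the compression to $J$ of a product of three operators: $K_\Sigma$, multiplication by a function bounded by $e^{-2\pi cbam}$, and the transpose of $K_\Sigma$. Since $cap\ge chp=1$, \eqref{cauchy} bounds the $p$-th power of its quasi-norm by $O(e^{-2\pi bm}/p)$. Summing over $m$ proves \eqref{orthogonal}.

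Let $V$ be the column operator with entries $T_1,\ldots,T_n$. Then $V^*V=\sum_jT_j^*T_j$, while $VV^*$ is the block matrix $(T_jT_l^*)$. Using \eqref{orthogonal} twice, we get
\[
\|T\|_{2p}^{2p}=\|T^*T\|_p^p=\|V^*V\|_p^p+O_E(1/p)=\|VV^*\|_p^p+O_E(1/p)=n\|\Car_J\|_{2p}^{2p}+O_E(1/p).
\]
In view of \eqref{carleman}, Lemma \ref{one dim} is proved.

\section{Area laws and counting functions}
In this section we deduce Theorem \ref{area}, Theorem \ref{main} and their corollaries from Proposition \ref{traces}. We write $I=I(A,B)$.

\begin{proof}[Proof of Theorem \ref{area}]
Take any sequences $c_j$ and $\tau_j\ge1$ with $c_j/\tau_j\to\infty$. Let $m_j$ be the sum of unit point masses at the points $t_n/\tau_j$, computed for $c=c_j$, divided by $c_j^{d-1}\tau_j\log(c_j/\tau_j)$. Put
\[
\ell_j(u)=(1+e^{\tau_ju})^{-1/\tau_j},\qquad w_j(u)=\ell_j(u)\ell_j(-u).
\]
Then $\ell_j(t_n/\tau_j)=\lambda_n^{1/\tau_j}$, $\ell_j(-t_n/\tau_j)=(1-\lambda_n)^{1/\tau_j}$ and $\frac14e^{-|u|}\le w_j(u)\le e^{-|u|}$. For fixed $0<\theta\le\frac12$, formula \eqref{even} with $p=\theta/\tau_j$ reads
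\begin{equation}\label{laplace}
\int w_j^\theta\,dm_j=(I+o(1))\int w_j^\theta\,du.
\end{equation}
In particular,
\begin{equation}\label{tight}
\limsup_j\int e^{-\theta|u|}dm_j<\infty\qquad\text{for every }\theta>0.
\end{equation}
It is therefore enough to prove that $m_j\to I\,du$ vaguely.

Passing to a subsequence, we may assume that $m_j\to m$ vaguely and $\tau_j\to\tau_\infty\in[1,\infty]$, and we have to identify $m$. The functions $\ell_j$ converge locally uniformly to a function $\ell$, which equals $\min(1,e^{-u})$ if $\tau_\infty=\infty$. In all cases $\ell$ is non-increasing on $\R$ and strictly decreasing on $[0,\infty)$, and $w(u)=\ell(u)\ell(-u)$ is a strictly decreasing function of $|u|$. Let $\check m$ be the reflection of $m$ in the origin.

By \eqref{tight} we can pass to the limit in \eqref{laplace}, so $\int w^\theta dm=I\int w^\theta du$ for $0<\theta\le\frac12$. The uniqueness theorem for the Laplace transform, in the variable $-\log w$, gives $m+\check m=2I\,du$.

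In the same way, \eqref{odd} with $p=1/(2\tau_j)$ gives
\[
\int\ell^{(k-1)/2}\,w^{1/2}\,d(m-\check m)=0,\qquad k=1,2,\ldots
\]
So the image of the finite signed measure $w^{1/2}(m-\check m)$ under $\ell^{1/2}:\R\to[0,1]$ has vanishing moments, and is zero. A value taken by $\ell$ at a point of $(0,\infty)$ is taken nowhere else, hence $m=\check m$ on $(0,\infty)$. Since $m-\check m$ is odd, it vanishes identically. Thus $m=I\,du$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $N_\eps=|\{n:t_n<t\}|$ and $|t/\tau|\le1$. The limit measure in the previous proof has no atoms, so the convergence is uniform over subintervals of $[-1,1]$. This gives
\begin{equation}\label{difference}
N_\eps-N_{1/2}=\left(I\,\frac t\tau+o(1)\right)c^{d-1}\tau\log\frac c\tau.
\end{equation}
Next, $N_{1/2}-c^d|A||B|=\sum_n\phi(t_n)$ with $\phi(u)=1_{\{u<0\}}-(1+e^u)^{-1}$. This function is odd for $u\ne0$ and bounded by $e^{-|u|}$. By Theorem \ref{area} with $\tau=1$, the sum is $o(c^{d-1}\log c)$. It remains to note that $\log c\le\tau\log\frac c\tau$ for $1\le\tau\le c/e$.
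\end{proof}

\begin{proof}[Proof of Corollary \ref{plunge}]
For $\eps\le\eps_0$ we have $t\asymp\tau\asymp\log\frac1\eps$, so \eqref{plunge asymp} follows from \eqref{difference} applied to $\eps$ and $1-\eps$. This also gives \eqref{two sided} for $\log\frac1\eps\le c/K$, where $K$ is a large constant. For $c/K\le\log\frac1\eps\le c\log\alpha$ we have to show that $\Lambda^\pm_\eps\asymp c^d$. The lower bound follows from the case $\eps=e^{-c/K}$ by monotonicity. For the upper bound we use \eqref{thin} with $p=1/c$ and $h=1$:
\[
\Lambda_\eps^\pm\le N_\eps\le\eps^{-p/2}\|Q_{cB}P_A\|_p^p\lesssim c^d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{individual}]
Let $x=c^d/|m|\to\infty$ and $s=m/(Ic^{d-1}\log x)$. Then $|s|\ge1/I$ and $c/|s|=Ix\log x$, so $\log(c/|s|)\sim\log x$. For fixed $0<\eta<1$, Theorem \ref{main} gives
\[
|\{j:t_j<(1\pm\eta)s\}|=c^d|A||B|+(1\pm\eta+o(1))m.
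\]
Hence $t_n$ eventually lies between $(1-\eta)s$ and $(1+\eta)s$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{renyi}]
Let $\phi(u)=\log(1+e^{-|u|})$, so that $\int\phi=\pi^2/6$ and $(1-p)f_p(\lambda_n)=\phi(pt_n)-p\phi(t_n)$. We apply Theorem \ref{area} with $\tau=1/p$ and with $\tau=1$, and use $p\log c=p\log(cp)+O(1)$.
\end{proof}

\section{Very small eigenvalues}
In this section we prove Theorem \ref{tiny}. The numbers $\sqrt{\lambda_j}$ are the singular values of the operator $F:L^2(A)\to L^2(B)$ with kernel $c^{d/2}e^{-2\pi icx\cdot\xi}$. Let $d_n=\binom{n+d}d$ be the dimension of the space of polynomials of degree at most $n$. We claim that for some $C=C(A,B)$ and all integers $n\ge Cc$
\begin{equation}\label{polynomial}
\lambda_{d_n+1}\le\left(\frac{Cc}n\right)^{2n},\qquad\lambda_{d_n}\ge\left(\frac c{Cn}\right)^{2n}.
\end{equation}

Let $F_n$ be obtained from $F$ by replacing the exponential with its Taylor polynomial of degree $n$ in $x\cdot\xi$. Its rank is at most $d_n$, and Taylor's formula gives
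\begin{equation}\label{taylor}
\|F-F_n\|\le(C_1c/n)^n,\qquad n\ge c\ge1.
\end{equation}
This proves the first inequality.

The eigenvalues are unchanged by translations of the sets and do not increase when the sets shrink. So for the second inequality we may assume that $A=B=[-a,a]^d$. Expanding in Legendre polynomials, we see that a polynomial $f=\sum f_\gamma x^\gamma$ of degree at most $n$ satisfies $\sum|f_\gamma|\le C_2^n\|f\|_{L^2(A)}$. For such $f$, the function $g=F_{2n}f$ is a polynomial of degree at most $2n$ with coefficients
\[
g_\gamma=c^{d/2}\frac{(-2\pi ic)^{|\gamma|}}{\gamma!}\int_Ax^\gamma f(x)\,dx.
\]
Since $\gamma!\,c^{-|\gamma|}\le(n/c)^n$ for $|\gamma|\le n$, we get
\[
\|f\|^2=\sum_{|\gamma|\le n}\overline{f_\gamma}\int_Ax^\gamma f(x)\,dx\le C_2^n\|f\|\left(\frac nc\right)^nC_2^{2n}\|g\|.
\]
Thus $\|F_{2n}f\|\ge(c/(C_2^3n))^n\|f\|$. By \eqref{taylor}, $\|(F-F_{2n})f\|$ is at most half of this lower bound when $n/c$ is large. The max-min principle now gives the second inequality in \eqref{polynomial}.

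Put $\ell=\log\frac1\eps$, fix $0<\eta<1$, and let $n_\pm$ be the integer part of $(1\pm\eta)\ell/(2\log(\ell/c))$. As $\ell/c\to\infty$, we have $n_\pm/c\to\infty$ and $2n_\pm\log(n_\pm/c)\sim(1\pm\eta)\ell$. So \eqref{polynomial} eventually gives $d_{n_-}\le N_\eps\le d_{n_+}$. Since $d_n\sim n^d/d!$, the formula for $N_\eps$ follows. The formula for $\Lambda_\eps^-$ holds because $N_{1/2}\le2c^d|A||B|=o(N_\eps)$.

\section{Counterexample for sets of finite perimeter}
It remains to prove Proposition \ref{counterexample}. Let $Z_j=\{0,\ldots,2^j-1\}^d$ and
\[
A=\bigcup_{j\ge j_0}\bigcup_{m\in Z_j}\Bl(2^{-j}m,8^{-j}).
\]
The perimeter of $A$ is $O(\sum_j2^{jd}8^{-j(d-1)})$, which is finite for $d\ge2$. For large $j_0$ we also have $|A|\le\frac12$.

Let $c=2^j$ with $j$ large. By Parseval's identity, every $g$ in the range of $Q_{cB}$ satisfies
\begin{equation}\label{sampling}
\sum_{m\in\Z^d}|g(m/c)|^2=c^d\|g\|^2,
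\end{equation}
and every square summable sequence of values $g(m/c)$ occurs. So the functions $f$ in this range with $f(m/c)=0$ for $m\notin Z_j$ form a space of dimension $c^d$. For such $f$ and $|u|<c^{-3}$ we have
\[
\|f(\cdot+u)-f\|\le\pi\sqrt d\,c|u|\,\|f\|\le\tfrac12\|f\|.
\]
Applying \eqref{sampling} to $f$ and to $f(\cdot+u)-f$, we get $\sum_{m\in Z_j}|f(m/c+u)|^2\ge\frac14c^d\|f\|^2$. The balls $\Bl(m/c,c^{-3})$, $m\in Z_j$, are disjoint and lie in $A$, so integration in $u$ gives $\|P_Af\|^2\gtrsim c^{-2d}\|f\|^2$. The operator $Q_{cB}P_AQ_{cB}$ has the same non-zero eigenvalues as $S_{cA,B}$, so the max-min principle yields $\lambda_{c^d}(cA,B)\gtrsim c^{-2d}$. For large $j$ this exceeds $c^{-2d-1}$, as required.

\begin{thebibliography}{99}

\bibitem{AFP} L. Ambrosio, N. Fusco and D. Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

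\bibitem{Az1} A. Azimifard, \emph{Scale-free Hankel factorization and explicit one-dimensional plunge bounds for time-frequency localization operators}, arXiv:2607.23016.

\bibitem{Az2} A. Azimifard, \emph{Uniform sine-kernel determinant asymptotics, tail-side quantiles, and prolate eigenvalue bounds}, arXiv:2608.15808.

\bibitem{AHIM} R. Azimifard, K. Hughes, A. Israel and A. Mayeli, \emph{Plunge bounds for Fourier concentration on Minkowski regular domains}, arXiv:2612.33822.

\bibitem{BKS} M. Sh. Birman, L. S. Koplienko and M. Z. Solomyak, \emph{Estimates of the spectrum of a difference of fractional powers of selfadjoint operators}, Izv. Vyssh. Uchebn. Zaved. Mat. (1975), no. 3, 3--10.

\bibitem{BS} M. Sh. Birman and M. Z. Solomyak, \emph{Spectral theory of self-adjoint operators in Hilbert space}, Reidel, 1987.

\bibitem{BK} A. Bonami and A. Karoui, \emph{Spectral decay of time and frequency limiting operator}, Appl. Comput. Harmon. Anal. \textbf{42} (2017), 1--20.

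\bibitem{FLSS} S. Fournais, M. Dam Larsen, R. Seiringer and J. P. Solovej, \emph{The Widom conjecture with optimal regularity assumptions}, Chapter 3 in: M. Dam Larsen, \emph{Spectral estimates for Wiener--Hopf operators with applications to area laws}, PhD thesis, University of Copenhagen, 2026.

\bibitem{Ku} A. Kulikov, \emph{Sharp estimates for eigenvalues of localization operators before the plunge region}, arXiv:2603.07407.

\bibitem{KDL} A. Kulikov and M. Dam Larsen, \emph{Sharp estimates for eigenvalues of localization operators with applications to area laws}, arXiv:2603.23832.

\bibitem{LW} H. J. Landau and H. Widom, \emph{Eigenvalue distribution of time and frequency limiting}, J. Math. Anal. Appl. \textbf{77} (1980), 469--481.

\bibitem{LSS} H. Leschke, A. V. Sobolev and W. Spitzer, \emph{Scaling of R\'enyi entanglement entropies of the free Fermi-gas ground state: a rigorous proof}, Phys. Rev. Lett. \textbf{112} (2014), 160403.

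\bibitem{MRS} F. Marceca, J. L. Romero and M. Speckbacher, \emph{Eigenvalue estimates for Fourier concentration operators on two domains}, Arch. Ration. Mech. Anal. \textbf{248} (2024), Paper No. 35.

\bibitem{So1} A. V. Sobolev, \emph{Pseudo-differential operators with discontinuous symbols: Widom's conjecture}, Mem. Amer. Math. Soc. \textbf{222} (2013), no. 1043.

\bibitem{So2} A. V. Sobolev, \emph{Functions of self-adjoint operators in ideals of compact operators}, J. Lond. Math. Soc. \textbf{95} (2017), 157--176.

\bibitem{Wi} H. Widom, \emph{On a class of integral operators on a half-space with discontinuous symbol}, J. Funct. Anal. \textbf{88} (1990), 166--193.

\end{thebibliography}

\end{document}
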